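\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eig}[thm]{Properties}
\newtheorem{notas}[thm]{Notations}
\numberwithin{equation}{section}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\FC}{{\sf FConn}}
\newcommand{\QC}{{\sf QCoh}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}

\begin{document}

\title[The fundamental groupoid scheme without duality]
{The fundamental groupoid scheme without Tannaka duality}
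\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Esnault and Hai attach a universal covering to every fiber functor on the
finite connections of a smooth scheme in characteristic $0$, and recover
the arithmetic fundamental group and its Galois sections from these functors.
We give a short proof of their theorems which uses no form of Tannaka duality.
A linear recurrence shows that the formal solutions of a finite connection
generate an \'etale covering. Applying a fiber functor to the structure sheaves
of the \'etale coverings then reduces everything, by faithfully flat descent,
to the fiber at one geometric point.
\end{abstract}
\maketitle

\section{Introduction}
\noindent
Let $X$ be a smooth scheme of finite type over a field $k$ of characteristic
$0$, with $H^0_{DR}(X)=k$. Fix a geometric point $\bar x:\Spec\bar k\to X$, and
put $\bar X=X\times_k\bar k$. Grothendieck's Galois theory \cite[V, IX~6.1]{SGA1}
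provides a universal pro-finite \'etale covering $\tilde X$, common to $X$ and
$\bar X$, and an exact sequence
\begin{equation}\label{1.1}
1\to\pi_1(\bar X,\bar x)\to\pi_1(X,\bar x)\xrightarrow{\epsilon}
\Gal(\bar k/k)\to1.
\end{equation}
When $X$ is proper and has a rational point, Nori \cite{Nori} recovers the group
on the left from the vector bundles which satisfy a polynomial equation.
Esnault and Hai \cite{EH} remove both assumptions and recover the whole
sequence. They work with the category $\FC(X)$ of sub-quotients of flat
connections satisfying a polynomial equation, and with fiber functors over an
arbitrary base. Their central result is the following
\cite[Theorems~1.1 and~2.7]{EH}.

\begin{thm}[See precise statement in Theorem \ref{main}]\label{thm1.1}
Let $S$ be a $k$-scheme, $\rho:\FC(X)\to\QC(S)$ a fiber functor, and
$\Pi=\Aut^\otimes(\rho)$ its groupoid scheme, with diagonal group scheme
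$\Pi^\Delta$. There is a principal $\Pi^\Delta$-bundle $X_\rho\to S\times_kX$,
compatible with base change in $S$, on which every finite connection $N$ is
functorially isomorphic to the constant relative connection defined by
$\rho(N)$. The $0$-th de Rham cohomology of $X_\rho/S$ is $\sO_S$, and with
coefficients in $N$ it is $\rho(N)$.
\end{thm}

\noindent
The link with \eqref{1.1} is made by the functor $\omega$ which takes the fiber
at $\bar x$. Denote its groupoid scheme by $\Pi(X,\bar x)$, and write
$\Pi(X,\bar x)_s$ for the $\bar k$-scheme defined by the source map. The next
statement collects \cite[Theorem~4.4, Corollaries~4.5 and~4.6]{EH}.

\begin{thm}[See Corollary \ref{univ}, Theorem \ref{comp} and Corollary
\ref{split}]\label{thm1.2}
One has $X_\omega=\tilde X$ and $\Pi(X,\bar x)_s(\bar k)=\pi_1(X,\bar x)$,
compatibly with \eqref{1.1}. Continuous splittings of $\epsilon$, modulo
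conjugation by $\pi_1(\bar X,\bar x)$, correspond bijectively to isomorphism
classes of neutral fiber functors on $\FC(X)$.
\end{thm}

\noindent
The proofs in \cite{EH} rest on Deligne's duality theorem for groupoid schemes
\cite[Th\'eor\`eme~1.12]{DeGroth}. It serves to carry the regular
representation of $\Pi$ over to an ind-connection on $X$. They also use the
Krull--Schmidt theorem, a finiteness criterion for Tannaka groups, and base
change for Tannaka categories. Later work has put the subject in the language of
gerbes: see Antei--Emsalem \cite[Section~6]{AE}, Borne--Vistoli \cite{BV} and,
closest to our setting, Tonini--Zhang \cite{TZ}. There too, duality is what
relates the linear category to the coverings. The short proof by Biswas and
O'Sullivan \cite{BO} that finite equivariant bundles are \'etale trivial uses
duality together with a splitting theorem for tensor categories.
\\[.2cm]
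In this article we prove Theorems \ref{thm1.1} and \ref{thm1.2} with none of
these tools. Besides \'etale coverings and faithfully flat descent, we need two
basic facts on connections: they are locally free, and they can be solved in
formal power series. The argument has two steps.
\\[.2cm]
First, suppose that $f(M)\cong g(M)$. The polynomial $f-g$ defines a linear
recurrence, which shows that all products of formal solutions of $M$ lie in the
$\sO_X$-module spanned by the products of fewer than $\deg(f-g)$ factors. This
module is therefore a finite algebra, and it is \'etale
(Proposition \ref{etale}).
\\[.2cm]
Second, let $A$ be the structure sheaf of $\tilde X$, viewed as a union of
finite connections, and put $\tilde S=\Spec\rho(A)$. A direct computation shows
that $\tilde S$ is the universal $S$-scheme on which $\rho$ and $\omega$ become
isomorphic (Proposition \ref{key}). We use this statement four times. For the
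forgetful functor it says that $X_\omega=\tilde X$. For a general $\rho$ it
gives
\[
\tilde S\times_SX_\rho\cong\tilde S\times_{\bar k}\tilde X,
\]
from which Theorem \ref{thm1.1} is read off. For $\rho=\omega$ it computes
$\Pi(X,\bar x)_s(\bar k)$, and for a neutral $\rho$ it produces a splitting of
$\epsilon$. That $\Pi$ is a scheme and acts transitively is proved along the
way.
\\[.2cm]
Several of the ideas involved are old. The algebra generated by formal solutions
is the Picard--Vessiot ring of differential Galois theory \cite[Chapter~1]{PS}.
Constructing a torsor by applying a tensor functor to the regular representation
is Nori's method \cite[Section~2]{Nori}, which is also used in \cite{BO}.
Describing such a torsor by tensor isomorphisms is standard
\cite[Theorem~3.2]{DeMil}, and Proposition \ref{key} adapts these two ideas to
$A$. The statement of Proposition \ref{etale} is contained in \cite{EH}. Our
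contribution is its proof by a recurrence, which we have not seen elsewhere, and
the observation that, once it is proved first, duality is no longer needed.
\\[.2cm]
In the last section we deduce the results of \cite{EH} on rational pro-points.
Two side results of that paper are not reproved here: the comparison with Nori's
category \cite[Theorem~2.15]{EH}, and the splitting criterion
\cite[Theorem~3.2]{EH} for categories other than $\FC(X)$. We use neither.

\section{Finite connections and \'etale coverings}
\noindent
We keep the assumptions of the introduction. Since $H^0_{DR}$ commutes with
extension of $k$, the scheme $X$ is geometrically connected.

\begin{defn}
A \emph{connection} is a vector bundle on $X$ with an integrable connection
relative to $k$. Morphisms are horizontal maps, and $\one=(\sO_X,d)$. A
connection $M$ is \emph{Weil-finite} if $f(M)\cong g(M)$ for two distinct
polynomials $f,g\in\N[T]$, evaluated by means of $\oplus$ and $\otimes$. A
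connection is \emph{finite} if it is a sub-quotient of a Weil-finite one. The
finite connections form the full sub-category $\FC(X)$.
\end{defn}

\begin{eig}\label{facts}
We use the following classical facts.
\begin{itemize}
\item[1)] On a smooth connected $k$-scheme, a coherent sheaf with an integrable
connection is locally free \cite[Proposition~8.8]{Katz}. Hence a morphism of
connections has constant rank. In particular $\one$ is simple, so a
sub-quotient of a trivial connection is trivial.
\item[2)] If $x\in X$ is a closed point and $N$ is a connection, then evaluation
at $x$ maps the horizontal elements of $N\otimes\widehat{\sO}_{X,x}$ bijectively
onto the fiber $N|_x$ \cite[Proposition~8.9]{Katz}.
\item[3)] Quasi-coherent sheaves, their morphisms, and relatively affine schemes
descend along faithfully flat quasi-compact morphisms
\cite[VIII, Sections~1 and~2]{SGA1}. Exactness and faithful flatness can be
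tested after such a base change.
\end{itemize}
\end{eig}

\noindent
If $Y\to X$ is finite \'etale, we write $\sO_Y$ also for the direct image of
$(\sO_Y,d)$ on $X$. This is a connection whose unit, multiplication and trace
are horizontal. Galois coverings are understood to be finite, \'etale and
connected. If $Y$ is Galois with group $G$, then
\begin{equation}\label{gal}
\sO_Y\otimes\sO_Y\xrightarrow{\ \cong\ }\prod_{\gamma\in G}\sO_Y,\qquad
v\otimes w\mapsto(\gamma(v)w)_\gamma .
\end{equation}

\begin{prop}\label{etale}
A connection is finite if and only if it becomes trivial on a Galois covering
of $X$.
\end{prop}

\begin{proof}
Suppose that $N$ has rank $r$ and is trivial on a Galois covering $Y$ with group
$G$. Then $N$ embeds in $E=N\otimes\sO_Y\cong\sO_Y^{\oplus r}$, and
$E^{\otimes2}\cong E^{\oplus r|G|}$ by \eqref{gal}. So $N$ is finite.
\\[.2cm]
For the converse, it suffices to embed a Weil-finite connection $M$ in
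$\sO_Y^{\oplus r}$ for some finite \'etale $Y\to X$. Indeed, $\sO_Y$ is trivial
on a Galois covering which splits $Y$, and Properties \ref{facts}, 1) applies.
\\[.2cm]
Choose a closed point $x$, and let $F$ be the direct image of the structure
sheaf under $\Spec\widehat{\sO}_{X,x}\to X$. It is a reduced quasi-coherent
$\sO_X$-algebra, and differentiation of power series gives a derivation
$d:F\to F\otimes\Omega^1_X$. By Properties \ref{facts}, 2), applied to $N^\vee$,
the horizontal maps from a connection $N$ to $F$ are given by
\begin{equation}\label{sol}
\Hom(N,F)=(N|_x)^\vee .
\end{equation}
This space has finite dimension over $k$.
\\[.2cm]
Let $f(M)\cong g(M)$, and write $f-g=\sum_{j=0}^mc_jT^j$ with $c_m\neq0$. Let
$B\subset F$ be the sum of the images of all horizontal maps $M^{\otimes j}\to F$
with $0\le j<m$. By \eqref{sol}, finitely many of these maps suffice. So $B$ is
coherent and stable under $d$, and hence is a connection. The integer
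\[
\delta(N)=\dim_k\Hom(N,F)-\dim_k\Hom(N,B)
\]
is additive on direct sums. Tensoring $f(M)\cong g(M)$ with $M^{\otimes n}$, we
get
\[
\sum_{j=0}^mc_j\,\delta(M^{\otimes(n+j)})=0\qquad(n\ge0).
\]
By construction $\delta(M^{\otimes n})=0$ for $n<m$, so the same holds for all
$n$. Thus every horizontal map $M^{\otimes n}\to F$ has its image in $B$. The
unit of $F$ is such a map, and so is the product of two such maps. Therefore $B$
is a sub-algebra of $F$.
\\[.2cm]
The trace form $B\to B^\vee$ is horizontal, because the multiplication of $B$
is. It is bijective at the generic point of $X$, because $B$ is reduced and the
characteristic is $0$. Having constant rank, it is bijective everywhere. So
$Y=\Spec B$ is finite \'etale over $X$. The derivation $d$ of $\sO_X$ has only
one extension to an \'etale algebra, so $B=\sO_Y$ as connections. Finally, by
\eqref{sol}, a basis of $(M|_x)^\vee$ defines a morphism $M\to B^{\oplus r}$. It
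is injective on the fiber at $x$, hence injective.
\end{proof}

\noindent
In particular $\FC(X)$ contains all the $\sO_Y$, and is stable under sums,
tensor products, duals and sub-quotients.

\begin{notas}
Write $(\tilde X,\tilde x)=\varprojlim(Y_i,y_i)$, where the $Y_i$ are the Galois
coverings of $X$ pointed above $\bar x$, with groups $G_i$. Put
\[
A_i=\sO_{Y_i},\qquad A=\varprojlim A_i .
\]
Evaluation at $y_i$ identifies $L_i=H^0_{DR}(Y_i)$ with a finite Galois
extension of $k$ in $\bar k$. The map $G_i\to\Gal(L_i/k)$ is onto, and
$\bigcup L_i=\bar k$. This is the $\bar k$-structure for which $\tilde X$ is the
universal covering of $\bar X$. For $N=(W,\nabla)$ in $\FC(X)$, we set
\[
\tau(N)=W,\qquad\omega(N)=\bar x^*W .
\]
\end{notas}

\begin{lem}\label{sections}
Let $N$ be finite of rank $r$. Every $u\in\omega(N)$ is the value at $\tilde x$
of a unique horizontal section $\tilde u$ of $N$ on $\tilde X$. The map
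$u\mapsto\tilde u$ is $\bar k$-linear, functorial in $N$, and compatible with
tensor products. For large $i$, the sections attached to a basis of $\omega(N)$
define an isomorphism of connections $A_i^{\oplus r}\cong N\otimes A_i$.
\end{lem}

\begin{proof}
The horizontal functions on $\tilde X$ form the field $\bigcup L_i=\bar k$, and
$N$ is trivial on some $Y_i$ by Proposition \ref{etale}. This gives the first
and the last assertion. The second follows from uniqueness.
\end{proof}

\noindent
We regard $\tilde u$ as a morphism $\one\to N\otimes A$, that is, as a morphism
$\one\to N\otimes A_i$ of $\FC(X)$ for large $i$.

\section{The covering associated to a fiber functor}
\noindent
A \emph{fiber functor} over a $k$-scheme $S$ is an exact $k$-linear tensor
functor $\rho:\FC(X)\to\QC(S)$. Its values have duals, so they are locally free
of finite rank. It is \emph{neutral} if $S=\Spec k$. For instance, $\tau$ is a
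fiber functor over $X$, and $\omega$ is one over $\Spec\bar k$.

\begin{defn}\label{defP}
For fiber functors $\rho$ over $S$ and $\rho'$ over $S'$, let $P(\rho,\rho')$ be
the functor on $S\times_kS'$-schemes given by
\[
\big((g,g'):T\to S\times_kS'\big)\longmapsto\Iso^\otimes(g'^*\rho',g^*\rho).
\]
It is a sheaf for the fpqc topology by Properties \ref{facts}, 3). We put
\[
X_\rho=P(\rho,\tau),\qquad\Pi=\Aut^\otimes(\rho)=P(\rho,\rho).
\]
We denote the structure maps by $s_\rho=(p_\rho,\pi_\rho):X_\rho\to S\times_kX$
and $(t,s):\Pi\to S\times_kS$, and the restriction of $\Pi$ to the diagonal by
$\Pi^\Delta$. We do not assume that these functors are representable.
\end{defn}

\noindent
Given $\rho$, consider the $\sO_S$-algebra $\rho(A)=\varinjlim\rho(A_i)$ and its
spectrum
\[
q:\tilde S=\Spec\rho(A)\to S .
\]
Each $u\in\omega(N)$ yields a global section $\rho(\tilde u)$ of
$\rho(N)\otimes\rho(A)$, that is, of $q^*\rho(N)$. For $N=\one$, the map
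$u\mapsto\rho(\tilde u)$ is a homomorphism of $k$-algebras, and so defines a
$k$-morphism $a:\tilde S\to\Spec\bar k$. For general $N$, it defines by Lemma
\ref{sections} a morphism of tensor functors
\begin{equation}\label{theta}
\theta:a^*\omega\to q^*\rho,\qquad a^*u\mapsto\rho(\tilde u).
\end{equation}
Applying $\rho$ to $A_i^{\oplus r}\cong N\otimes A_i$ shows that $\theta$ is an
isomorphism.

\begin{prop}\label{key}
Let $\rho$ be a fiber functor over $S$.
\begin{itemize}
\item[1)] The morphism $(q,a):\tilde S\to S\times_k\bar k$ is affine and
faithfully flat. Hence so is $q$.
\item[2)] The scheme $\tilde S$, together with $\theta$, represents
$P(\rho,\omega)$.
\end{itemize}
\end{prop}

\begin{proof}
We begin with 1). The trace, divided by $|G_i|$, splits $\one\to A_i$. So the
vector bundle $\rho(A_i)$ has $\sO_S$ as a direct summand, and
$S_i=\Spec\rho(A_i)$ is finite and faithfully flat over $S$. Applying $\rho$ to
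\eqref{gal} shows that $S_i$ is a $G_i$-torsor. The inclusion
$\one\otimes_kL_i\subset A_i$ gives a morphism of torsors $S_i\to S\times_kL_i$,
equivariant for the surjection $G_i\to\Gal(L_i/k)$. Such a morphism is finite,
\'etale and surjective. A filtered colimit of faithfully flat ring maps is
faithfully flat, whence 1).
\\[.2cm]
The construction of $(\tilde S,a,\theta)$ commutes with base change in $S$. So
for 2) it is enough to show that pulling back $(a,\theta)$ gives a bijection
from the sections of $q$ to the pairs $(b,\varphi)$, where $b:S\to\Spec\bar k$
is a $k$-morphism and $\varphi:b^*\omega\to\rho$ is a tensor isomorphism. A
section is an algebra homomorphism $h:\rho(A)\to\sO_S$. Its pair is given by
\begin{equation}\label{pair}
\varphi_N(b^*u)=(1\otimes h)(\rho(\tilde u)),\qquad u\in\omega(N),
\end{equation}
where the case $N=\one$ specifies $b$. Let $e:\omega(A)\to\bar k$ be evaluation
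at $\tilde x$, so that $(1\otimes e)(\omega(\tilde u))=u$. We claim that the
inverse map is
\begin{equation}\label{inverse}
(b,\varphi)\longmapsto h=b^*e\circ\varphi_A^{-1},\qquad
\text{where }\varphi_A=\varinjlim\varphi_{A_i}.
\end{equation}
This $h$ is an algebra homomorphism, since $\varphi$ is a tensor isomorphism.
\\[.2cm]
Start from $(b,\varphi)$ and define $h$ by \eqref{inverse}. Functoriality of
$\varphi$ with respect to $\tilde u:\one\to N\otimes A$ says that
$\rho(\tilde u)=(\varphi_N\otimes\varphi_A)(b^*\omega(\tilde u))$. Applying
$1\otimes h$ gives \eqref{pair}, so we get back $(b,\varphi)$.
\\[.2cm]
Start now from $h$ and define $(b,\varphi)$ by \eqref{pair}. Let
$u\in\omega(A_i)$, and let $\mu:A_i\otimes A\to A$ be the multiplication. Then
$\mu\circ\tilde u$ is a horizontal function on $\tilde X$. Its value at
$\tilde x$ is $c=(e\otimes e)(\omega(\tilde u))=e(u)$, so it equals $\tilde c$.
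Hence
\[
h(\varphi_A(b^*u))=(h\otimes h)(\rho(\tilde u))=h(\rho(\mu\circ\tilde u))
=h(\rho(\tilde c))=b^*(e(u)).
\]
Thus $h\circ\varphi_A=b^*e$, and we get back $h$.
\end{proof}

\begin{cor}\label{univ}
The functor $X_\omega$ is represented by $\tilde X\to\bar X$. The inverse of the
universal isomorphism is $u\mapsto\tilde u$.
\end{cor}

\begin{proof}
For $\rho=\tau$ one has $\tilde S=\tilde X$, so $P(\tau,\omega)=\tilde X$.
Taking inverses identifies $P(\tau,\omega)$ with $P(\omega,\tau)=X_\omega$.
\end{proof}

\begin{thm}\label{main}
Let $\rho$ be a fiber functor over an arbitrary $k$-scheme $S$. Then $\Pi$ and
$X_\rho$ are schemes, affine and faithfully flat over $S\times_kS$ and
$S\times_kX$ respectively. Moreover:
\begin{itemize}
\item[1)] The morphism $s_\rho$ is a principal bundle under $\Pi^\Delta$: the
action gives
\[
\Pi^\Delta\times_SX_\rho\cong X_\rho\times_{S\times_kX}X_\rho .
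\]
\item[2)] One has $R^0p_{\rho*}(\Omega^\bullet_{X_\rho/S})=\sO_S$.
\item[3)] For $N$ in $\FC(X)$ there is an isomorphism
\[
\psi_N:(p_\rho^*\rho(N),1\otimes d_{X_\rho/S})\xrightarrow{\ \cong\ }\pi_\rho^*N
\]
of connections relative to $S$, functorial in $N$ and compatible with tensor
products.
\item[4)] The $\psi_N$ induce an isomorphism of tensor functors
\[
\rho(N)\cong R^0p_{\rho*}(\pi_\rho^*N\otimes\Omega^\bullet_{X_\rho/S}).
\]
Thus $\rho$ and the $S\times_kX$-scheme $X_\rho$ determine each other.
\item[5)] For every $k$-morphism $g:T\to S$ one has
$X_{g^*\rho}=T\times_SX_\rho$, compatibly with the action in 1) and with $\psi$.
\end{itemize}
\end{thm}

\begin{proof}
On the level of functors, 5) is immediate from Definition \ref{defP}. So is the
isomorphism in 1), since two isomorphisms with the same source and target differ
by a unique automorphism of the target. From 5), \eqref{theta} and Corollary
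\ref{univ} we get
\[
\tilde S\times_SX_\rho=X_{q^*\rho}\cong X_{a^*\omega}
=\tilde S\times_{\bar k}\tilde X .
\]
The right hand side is affine and faithfully flat over
$\tilde S\times_{\bar k}\bar X=\tilde S\times_kX$. By descent along $q$, the
sheaf $X_\rho$ is a scheme, affine and faithfully flat over $S\times_kX$. In the
same way
\[
\tilde S\times_{S,t}\Pi\cong\tilde S\times_{\bar k}P(\omega,\rho)
\cong\tilde S\times_{\bar k}\tilde S
\]
is affine and faithfully flat over $\tilde S\times_kS$ by Proposition \ref{key},
and descent gives the assertion on $\Pi$.
\\[.2cm]
Let $\psi:p_\rho^*\rho\to\pi_\rho^*\tau$ be the inverse of the universal
isomorphism. For $N=(W,\nabla)$, consider the sequence of quasi-coherent
$\sO_S$-modules
\begin{equation}\label{seq}
0\to\rho(N)\xrightarrow{\psi_N}p_{\rho*}\pi_\rho^*W\xrightarrow{\nabla}
p_{\rho*}(\pi_\rho^*W\otimes\Omega^1_{X_\rho/S}).
\end{equation}
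By the Leibniz rule, 3) says that \eqref{seq} is a complex. Assertion 4) says
that it is exact, and 2) is the case $N=\one$. For $\rho=\omega$ the sequence is
exact, by Corollary \ref{univ} and Lemma \ref{sections}. Its formation commutes
with flat base change, because $p_\rho$ is quasi-compact and quasi-separated. So
it is exact for $a^*\omega\cong q^*\rho$. Since $q$ is faithfully flat, it is
exact for $\rho$.
\end{proof}

\section{The arithmetic fundamental group and its splittings}

\begin{notas}\label{semi}
Put $\Pi(X,\bar x)=\Aut^\otimes(\omega)$. For $\sigma\in\Gal(\bar k/k)$, a
\emph{$\sigma$-linear automorphism} of $\omega$ is a family of
$\sigma$-semi-linear bijections of the spaces $\omega(N)$ which is functorial,
respects tensor products, and equals $\sigma$ on $\omega(\one)=\bar k$.
\\[.2cm]
We identify $\sigma$ with the point $(\Spec\sigma^{-1},{\rm Id})$ of
$(\Spec\bar k\times_k\Spec\bar k)_s$. A point of $\Pi(X,\bar x)_s(\bar k)$ above
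$\sigma$ is a tensor isomorphism
$\xi:\omega\to\omega\otimes_{\bar k,\sigma^{-1}}\bar k$. Writing
$\xi(u)=\alpha(u)\otimes1$, we see that it is the same as a $\sigma$-linear
automorphism $\alpha$ of $\omega$. Composition of the $\alpha$ makes
$\Pi(X,\bar x)_s(\bar k)$ a group over $\Gal(\bar k/k)$. In terms of the $\xi$,
this is the law $\xi\cdot\xi'=t(\xi')^*(\xi)\circ\xi'$ of
\cite[Theorem~3.2]{EH}. We give this group the topology of pointwise convergence
on the discrete sets $\omega(N)$.
\\[.2cm]
The group $\pi_1(X,\bar x)$ acts on $\tilde X$ from the right, and the induced
left action on the constants $\bar k$ is given by $\epsilon$. For
$\gamma\in\pi_1(X,\bar x)$ and $u\in\omega(N)$, put
\begin{equation}\label{mono}
\alpha_\gamma(u)=\tilde u(\tilde x\gamma)\in\omega(N).
\end{equation}
Through Lemma \ref{sections}, this is the natural action of $\pi_1(X,\bar x)$ on
the horizontal sections over $\tilde X$. So $\alpha_\gamma$ is an
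$\epsilon(\gamma)$-linear automorphism of $\omega$, and
$\alpha_{\gamma\gamma'}=\alpha_\gamma\alpha_{\gamma'}$.
\end{notas}

\begin{thm}\label{comp}
The maps $\gamma\mapsto\alpha_\gamma$ for $\bar X$ and for $X$ define an
isomorphism of exact sequences of pro-finite groups
\[
\xymatrix@C=12pt{
1\ar[r]&\pi_1(\bar X,\bar x)\ar[r]\ar[d]^{\cong}&
\pi_1(X,\bar x)\ar[r]^{\epsilon}\ar[d]^{\cong}&
\Gal(\bar k/k)\ar[r]\ar@{=}[d]&1\\
1\ar[r]&\Pi(\bar X,\bar x)(\bar k)\ar[r]&\Pi(X,\bar x)_s(\bar k)\ar[r]&
(\Spec\bar k\times_k\Spec\bar k)_s(\bar k)\ar[r]&1.}
\]
Here the lower left map is induced by the pull-back $\FC(X)\to\FC(\bar X)$.
\end{thm}

\begin{proof}
Apply Proposition \ref{key}, 2) to $\rho=\omega$. The scheme
$\tilde S=\Spec\omega(A)$ is the fiber of $\tilde X$ at $\bar x$, so the
sections of $q$ are the points $\tilde x\gamma$, one for each
$\gamma\in\pi_1(X,\bar x)$. A pair $(b,\varphi)$ with $b=\Spec\sigma$ is a
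tensor isomorphism $\omega\otimes_{\bar k,\sigma}\bar k\to\omega$, that is, a
$\sigma$-linear automorphism of $\omega$. For the section $\tilde x\gamma$,
formula \eqref{pair} becomes \eqref{mono}. Hence the middle vertical map is
bijective. It is continuous, because each $\tilde u$ is defined on some $Y_i$.
Its source is compact and its target is Hausdorff, so it is a homeomorphism.
\\[.2cm]
The same argument applies to $\bar X$ over $\bar k$. The left square commutes
because $X$ and $\bar X$ share the pointed covering $(\tilde X,\tilde x)$ and
the sections $\tilde u$. The right square commutes because $\alpha_\gamma$ is
$\epsilon(\gamma)$-linear. The upper row is \eqref{1.1}, so the lower row is
exact too.
\end{proof}

\noindent
By a \emph{$k$-form} of $\omega$ we mean a tensor sub-functor
$\rho\subset\omega$, with values in $k$-vector spaces, such that
$\rho\otimes_k\bar k=\omega$. It is a neutral fiber functor.

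\begin{cor}\label{split}
There are natural bijections between
\begin{itemize}
\item[1)] continuous homomorphisms which split $\epsilon$,
\item[2)] $k$-forms of $\omega$,
\item[3)] homomorphisms of groupoid schemes which split
$(t,s):\Pi(X,\bar x)\to\Spec\bar k\times_k\Spec\bar k$.
\end{itemize}
The orbits of $\pi_1(\bar X,\bar x)$ on these sets correspond bijectively to the
isomorphism classes of neutral fiber functors on $\FC(X)$.
\end{cor}

\begin{proof}
By Theorem \ref{comp}, a splitting as in 1) is a semi-linear action of
$\Gal(\bar k/k)$ on $\omega$ in which every vector has an open stabilizer. By
Galois descent for vector spaces, taking invariants is a bijection from 1) to
2). By Definition \ref{defP}, a splitting as in 3) is a descent datum on
$\omega$ for $\Spec\bar k\to\Spec k$. So Properties \ref{facts}, 3) gives a
bijection from 3) to 2).
\\[.2cm]
Two $k$-forms are isomorphic precisely when a $\bar k$-linear tensor
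automorphism of $\omega$ carries one to the other. By Theorem \ref{comp} these
automorphisms form the group $\pi_1(\bar X,\bar x)$, and they act on the
splittings by conjugation. It remains to see that every neutral fiber functor
$\rho$ is isomorphic to a $k$-form of $\omega$. The scheme $\tilde S$ attached
to $\rho$ is non-empty by Proposition \ref{key}, 1). Its residue fields are
algebraic over $k$, because the $\rho(A_i)$ are finite $k$-algebras. So
$a:\tilde S\to\Spec\bar k$ has a section, along which $\theta$ pulls back to an
isomorphism $\omega\cong\rho\otimes_k\bar k$.
\end{proof}

\section{Applications to rational pro-points}
\noindent
Since $X_\rho$ is defined by its points, lifting a point of $X$ to $X_\rho$
amounts to writing down an isomorphism of fiber functors. We recover in this way
\cite[Proposition~1.5 and Theorem~1.6]{EH}. Recall that the base point $\bar x$
of $\tilde X$ is arbitrary.

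\begin{prop}\label{form}
If $\rho$ is neutral, then $X_\rho\times_k\bar k\cong\tilde X$ over $\bar X$. If
$\rho=f^*\tau$ for a $k$-morphism $f:S\to X$, then $f$ lifts canonically to
$X_\rho$. In particular, every point of $X(k)$ lifts to a $k$-rational point of
a $k$-form of $\tilde X$.
\end{prop}

\begin{proof}
For neutral $\rho$ we have $\rho\otimes_k\bar k\cong\omega$ by Corollary
\ref{split}, and we apply Theorem \ref{main}, 5) and Corollary \ref{univ}. For
$\rho=f^*\tau$, the identity of $\rho$ is an $S$-point of $X_\rho$ above
$({\rm Id},f)$.
\end{proof}

\begin{notas}
Let $X$ be an affine curve, and let $x$ be a $k$-rational point at infinity of
its smooth compactification, with local parameter $z$. Put $X'=X\cup\{x\}$ and
$\G_m=\Spec k[z,z^{-1}]$. Deligne \cite[Section~15]{DeP} and Katz
\cite[Section~2.4]{KaGal} construct an exact $k$-linear tensor functor
$DK:\FC(X)\to\FC(\G_m)$, with a functorial tensor isomorphism between the
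restrictions of $N$ and of $DK(N)$ to $\Spec k((z))$. The \emph{tangential fiber
functor} is $\eta(N)=DK(N)|_{z=1}$. The fiber at another point of $\G_m(k)$ is
obtained by rescaling $z$.
\end{notas}

\begin{thm}
The scheme $X_\eta$ is a $k$-form of $\tilde X$, and the normalization $X'_\eta$
of $X'$ in the function field of $X_\eta$ has a $k$-rational point above $x$.
\end{thm}

\begin{proof}
The first assertion is Proposition \ref{form}. For the second we use Puiseux
series, as in Deligne's description of tangential base points. Put
\[
\Lambda=\bigcup_nk[z^{\pm1/n}],\qquad R=\bigcup_nk[[z^{1/n}]],\qquad
K=R[z^{-1}].
\]
The universal covering of $\G_m$ is $\Spec(\Lambda\otimes_k\bar k)$, and
horizontal sections commute with extension of $k$. So by Proposition \ref{etale}
a finite connection $E$ on $\G_m$ is trivial on $\Spec\Lambda$. Evaluating
horizontal sections at the point where all $z^{1/n}$ equal $1$ gives a
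functorial tensor isomorphism
$E\otimes_{k[z,z^{-1}]}\Lambda\cong E|_{z=1}\otimes_k\Lambda$.
\\[.2cm]
Take $E=DK(N)$ and extend scalars to the field $K$. We get
$f^*\tau\cong\eta\otimes_kK$, where $f$ is the composite
$\Spec K\to\Spec k((z))\to X$. This is a $K$-point of $X_\eta$ above $f$. It
lies above the generic point of $X$, so it embeds the function field of $X_\eta$
in $K$. The local ring $R$ dominates $\sO_{X',x}$ and is integrally closed in
$K$, so the point extends to $\Spec R\to X'_\eta$. The residue field of $R$ is
$k$, and the image of the closed point is the required point.
\end{proof}

\end{document}
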